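\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Gauge Fluctuations Renormalize the Conductivity Seen by Surface
Acoustic Waves at $\nu=\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the leading gauge-fluctuation correction to the conductivity
$\sigma_{xx}(q,\omega)$ that governs surface acoustic waves at $\nu=\frac12$.
The coefficient of the Halperin-Lee-Read law $\sigma_{xx}\propto q/k_F$,
usually regarded as unrenormalized, acquires a finite correction from two-boson
exchange between opposite points of the Fermi surface. At first order in $1/N$,
with $N$ the number of fermion species, we obtain it for all $m\omega/q^2$ and
all Coulomb couplings. In the long-wavelength acoustic limit it lowers the
conductivity by the fraction
$\lambda^2(1+\frac2\pi\lambda\ln\lambda)/[N(1+\lambda^2)]$, where
$\lambda=2\varepsilon\hbar v_F/e^2$. At order $\lambda^2$ the whole frequency
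dependence of the dissipative part is elementary and holds at $N=1$. The
acoustic result is derived a second time from the Landau function, which we
find to contain a delta function at backscattering. The sign is opposite to the
one needed to explain the large measured conductivity.
\end{abstract}

\maketitle

A surface acoustic wave (SAW) of wavevector $q$ and frequency $\omega=v_sq$
measures the conductivity $\sigma_{xx}(q,\omega)$ of a nearby two-dimensional
electron gas. At $\nu=\frac12$ this conductivity grows linearly with $q$
\cite{will}, which is central evidence for a Fermi surface of composite
fermions (CF) \cite{Jain,HLR}. For a clean system, Halperin, Lee and Read (HLR)
found in the random phase approximation (RPA)
\begin{equation}
\sigma_{xx}=\sigma_0\equiv\frac{e^2}{8\pi\hbar}\,\frac{q}{k_F},
\qquad q\ll k_F,\quad\omega\ll v_Fq .
\label{hlr}
\end{equation}
The measured values were about twice as large. Yu \cite{Yu} proposed that the
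missing contribution is a loop of two gauge propagators, and obtained
$\sigma_0/\sigma_{xx}=1-C/2$ with $C\propto v_F/v_s$. That expression cannot be
the full answer. It makes the absorption negative at small $\omega/q$, as it
does for one of the data sets in Ref.~\cite{Yu}.

Most other work has supported Eq.~(\ref{hlr}). Kim, Furusaki, Wen and Lee
\cite{KFWL} showed that singular self-energy and vertex corrections cancel, and
their two-loop corrections at finite $q$ are negligible at long wavelength. In
Fermi-liquid theory \cite{SiH,KLW,StH} the coefficient does not depend on the
mass or on a smooth Landau function, and the transverse conductivity behind it
has been called universal \cite{Khoo}. Recent SAW predictions for Chern bands
also use the RPA \cite{NS}. The closest calculations to ours concern the
three-loop Aslamazov-Larkin (AL) diagrams. Metlitski and Sachdev \cite{MS}
evaluated them at zero external frequency, and Mross {\it et al.} \cite{Mross}
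extended this to a family of models that includes the Coulomb case. Both found
a finite change of the static gauge stiffness. At $q=0$ these diagrams cancel
in the patch theory \cite{Shi}. Neither limit determines the SAW conductivity.
We know of no earlier evaluation of their effect on Eq.~(\ref{hlr}).

In this Letter we show that the coefficient in Eq.~(\ref{hlr}) is
renormalized, and we compute by how much. We keep the idea of Ref.~\cite{Yu}
that a two-boson loop matters, but include every diagram of the same order. The
general result is Eqs.~(\ref{main}) and (\ref{FABC}). Its acoustic limit is
Eq.~(\ref{saw}), its quasistatic limit is Eq.~(\ref{static}), and its
weak-coupling form is Eq.~(\ref{weak}). None of them needs a cutoff or a
parameter other than the CF mass.

We consider spin-polarized electrons with interaction
$V(k)=2\pi e^2/\varepsilon k$, at zero temperature and without disorder. We set
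$\hbar=1$ and measure conductivities in units of $e^2/\hbar$. At
$\nu=1/\tilde\phi$, flux attachment ties the density to the Chern-Simons field,
$\delta\rho=\nabla\times\vec a/2\pi\tilde\phi$. In the Coulomb gauge the
interaction energy is therefore $\frac12\chi k|a_T|^2$, with
$\chi=e^2/2\pi\tilde\phi^2\varepsilon$. To organize the expansion we take $N$
species of CF and multiply the gauge action by $N$. The physical case is $N=1$.

Let $\vec q$ point along $y$. In the regime of Eq.~(\ref{hlr}), the fermions
that respond lie near the two Fermi points $\pm k_F\hat x$. Their low-energy
action is the standard one \cite{Pol,Lee,MS,Mross},
\begin{equation}
S=\sum_{s=\pm}\sum_{\alpha=1}^N\int d\tau\,d^2r\;
\psi^\dagger_{s\alpha}\Big(\partial_\tau-isv\partial_x
-\frac{\partial_y^2}{2m}+sva\Big)\psi_{s\alpha}
+\frac N2\int_K\chi|k|\,|a(K)|^2 .
\label{action}
\end{equation}
Here $a=a_x$, $v=v_F=k_F/m$, and $m$ is the CF mass. We write $K=(\eta,k_x,k)$,
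with $\eta$ a Matsubara frequency and $k$ the $y$ momentum, and
$\int_K=\int d\eta\,dk_x\,dk/(2\pi)^3$. The action omits the screened field
$a_0$, the vertex $\delta\rho\,\vec a^{\,2}$ and short-range interactions. By
the usual power counting these are suppressed by powers of $k/k_F$. Our
integrals will converge at $k\sim\max(q,m\omega/q)\ll k_F$, so the omission is
consistent. The only dimensionless coupling is
\begin{equation}
\lambda\equiv\frac1b=\frac{v}{4\pi\chi}
=\frac{\tilde\phi^2\varepsilon v}{2e^2}.
\end{equation}

We first recall how the conductivity is obtained \cite{HLR}. The SAW velocity
shift and attenuation are given by
$\Delta v_s/v_s-i\kappa/q\propto(1+i\sigma_{xx}/\sigma_m)^{-1}$, where
$\sigma_m$ is a material constant. At Matsubara frequency $\Omega>0$,
$\sigma_{xx}$ is defined through the density response by
$K_{00}^{-1}=V(q)+\Omega/q^2\sigma_{xx}$. Since density is flux,
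$K_{00}=(q/2\pi\tilde\phi)^2\langle a_Ta_T\rangle$. Also
$\langle a_Ta_T\rangle^{-1}=\chi q+\Pi$, where $\Pi$ is the irreducible
transverse polarization, up to a negligible $O(q^2/m)$ term from $a_0$. Hence
\begin{equation}
\sigma_{xx}=\frac{\Omega}{(2\pi\tilde\phi)^2\,\Pi(q,\Omega)},
\label{sigma}
\end{equation}
with $\Pi$ replaced by $\Pi/N$ for general $N$. One fermion loop gives
\begin{equation}
\Pi_0=N\gamma\frac{\Omega}{q},\qquad
D(K)=\frac1{N\,d(K)},\qquad
d(K)=\chi|k|+\gamma\frac{|\eta|}{|k|},\qquad
\gamma=\frac{mv}{2\pi},
\label{rpa}
\end{equation}
where $D$ is the RPA propagator. Thus $\sigma_0=q/2\pi\tilde\phi^2k_F$, which is
Eq.~(\ref{hlr}) for $\tilde\phi=2$.

Let $\Gamma_n$ be the $n$-boson vertex generated by integrating out the
fermions, and let $Q=(\Omega,0,q)$ with $q>0$. The complete correction of
relative order $1/N$ is
\begin{equation}
\delta\Pi(Q)=\frac12\int_K\Gamma_4(Q,-Q,K,-K)D(K)
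-\frac12\int_{K_1}\Gamma_3(K_1,K_2,-Q)\,\Gamma_3(-K_1,-K_2,Q)\,D(K_1)D(K_2),
\label{dPi}
\end{equation}
with $K_1+K_2=Q$. The first term contains the self-energy and vertex
corrections. The second is the sum of the AL diagrams.

The first term vanishes, in agreement with Refs.~\cite{KFWL,MS}. We shall need
a slightly stronger statement:
{\it a diagram for $\Pi$ with one fermion loop and $n\ge1$ internal boson lines
is zero whenever the boson propagators do not depend on $k_x$.}
This holds with any cutoffs on $k$ and $\eta$. The proof uses chirality, in the
spirit of Refs.~\cite{Lee,Sur}. Take $s=+$, the other patch being its mirror
image. The propagator $G=(ip_0-vp_x-p^2/2m)^{-1}$, Fourier transformed in $p_x$,
is
\begin{equation}
G(p_0,x,p)=-\frac iv\,{\rm sgn}(p_0)\,\theta(p_0x)\,
e^{-|p_0x|/v}\,e^{-ip^2x/2mv}.
\label{Gx}
\end{equation}
Each boson line sits at a single value of $x$, and each fermion line carries
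positive frequency toward increasing $x$. The net frequency crossing any cut at
fixed $x$ through the diagram is therefore positive. By frequency conservation,
every such cut must separate the two external vertices. If these are at $0$ and
$X>0$, all $n$ boson lines lie in $[0,X]$, and their positions fill a volume
$X^n$.

Now shift all the fermion momenta $p$ by a common amount $p'$. In the product of
the phases in Eq.~(\ref{Gx}), the term in $p'^2$ cancels because the loop is
closed. The linear term is $e^{-ip'qX/mv}$, because the net $y$ momentum
crossing each cut is $q$. The integral over $p'$ gives $\delta(X)$. The rest of
the integrand is $O(X^n)$, so the diagram vanishes for $n\ge1$. For $n=0$ the
same steps, with $\theta(0)=\frac12$, give $\Pi_0$.

We turn to $\Gamma_3$. The triangle is known \cite{MS,HM}, but its sign and
normalization matter here, so we derive it. Let $K_1,K_2,K_3$ enter the loop in
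this order, with $\sum_jK_j=0$. Let $\Delta_j$ be the change of $G^{-1}$ across
vertex $j$. It has imaginary part $\eta_j$, and it is linear in the loop
momentum $p$ with slope $-k_j/m$. Partial fractions and
$\int dp_x\,G/2\pi=-i\,{\rm sgn}(p_0)/2v$ give
\begin{equation}
L_s\equiv\int_PGGG=-\frac{i}{2\pi v}\int\frac{dp}{2\pi}
\left[\frac{\eta_1}{\Delta_1\Delta_3}-\frac{\eta_2}{\Delta_2\Delta_3}\right].
\end{equation}
The combination $R=k_1\Delta_2-k_2\Delta_1$ is cyclically invariant and
independent of $p$:
\begin{equation}
R=iW-su+Y,\qquad W=k_1\eta_2-k_2\eta_1,\qquad
u=v(k_1k_{2x}-k_2k_{1x}),\qquad Y=\frac{k_1k_2k_3}{2m}.
\end{equation}
The bracket therefore equals $-R^{-1}\sum_j\eta_jk_j/\Delta_j$. Using
$\int dp\,k_j/(2\pi\Delta_j)=-\frac i2m\,{\rm sgn}(k_j\eta_j)$, we find
$L_s=mM/4\pi vR$ with $M=\sum_j|\eta_j|\,{\rm sgn}\,k_j$. The opposite ordering
of the vertices reverses $W$ and $u$. Adding both orderings and both patches,
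with the couplings $(sv)^3$, gives
\begin{equation}
\Gamma_3=\frac{N\gamma v}{2}\,M\,(f_+-f_-),\qquad
f_s=\frac{2Y}{Y^2-(iW-su)^2}.
\label{G3}
\end{equation}
This is even under $K_j\to-K_j$. When all momenta are of order $q$ and all
frequencies of order $q^2/m$, it is of order $k_Fv/q$. The cubic vertex kept in
Ref.~\cite{Yu} is of order $q/m$, smaller by $(q/k_F)^2$.

Set $K_3=-Q$. The propagators in Eq.~(\ref{dPi}) do not depend on $k_{1x}$, and
$|du|=vq\,dk_{1x}$. Both poles of $f_s$ lie in the same half of the $u$ plane,
so $\int du\,f_s^2=0$ and only opposite patches contribute. For these,
\begin{equation}
\int du\,f_+f_-
=\int\frac{4Y^2\,du}{[(u+Y)^2+W^2][(u-Y)^2+W^2]}
=\frac{2\pi Y^2}{|W|(W^2+Y^2)} .
\end{equation}
Consequently
\begin{equation}
\delta\Pi=\frac{\gamma^2v}{16\pi^2q}\int dk_1\,d\eta_1\,
\frac{M^2\,Y^2}{|W|(W^2+Y^2)\,d(K_1)\,d(K_2)},\qquad
M=-2\sum_{j=1,2}\eta_j\,\theta(-k_j\eta_j).
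\label{AL}
\end{equation}

Measure momenta in units of $q$ and frequencies in units of $q^2/2m$, and put
$\zeta=2m\Omega/q^2$. Up to the exchange $1\leftrightarrow2$, $M$ is nonzero in
three regions:
\begin{center}
\begin{tabular}{c|cccc|cc|l}
 & $k_1$ & $k_2$ & $\eta_1$ & $\eta_2$ & $|M|/2$ & $|W|$ & range\\ \hline
A & $1+k$ & $-k$ & $-\eta$ & $\zeta+\eta$ & $\zeta$ & $(1+k)\zeta+\eta$
  & $k>0,\ \eta>0$\\
B & $1+k$ & $-k$ & $\zeta-\eta$ & $\eta$ & $\eta$ & $k\zeta+\eta$
  & $k>0,\ 0<\eta<\zeta$\\
C & $k$ & $1-k$ & $-\eta$ & $\zeta+\eta$ & $\eta$ & $k\zeta+\eta$
  & $0<k<1,\ \eta>0$
\end{tabular}
\end{center}
In these units $|Y|=|k_1k_2|$, and $d(K_j)$ equals $\gamma q/2m$ times
$(bk_j^2+|\eta_j|)/|k_j|$. Equation (\ref{AL}) becomes
$\delta\Pi=vqF(\zeta)/2\pi^2$, whereas $\Pi_0=Nvq\zeta/4\pi$. We arrive at our
main result,
\begin{equation}
\frac{\sigma_0}{\sigma_{xx}}=1+\frac{2}{\pi N}\,\frac{F(\zeta)}{\zeta}
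+O(N^{-2}),\qquad F=F_A+F_B+F_C ,
\label{main}
\end{equation}
where, with $h(t)=1/[t(1+t^2)]$,
\begin{align}
F_A&=\int_0^\infty\!dk\int_0^\infty\!d\eta\,
\frac{\zeta^2}{[b(1+k)^2+\eta][bk^2+\zeta+\eta]}\;
h\Big(\frac{(1+k)\zeta+\eta}{k(1+k)}\Big),\nonumber\\
F_B&=\int_0^\infty\!dk\int_0^\zeta\!d\eta\,
\frac{\eta^2}{[b(1+k)^2+\zeta-\eta][bk^2+\eta]}\;
h\Big(\frac{k\zeta+\eta}{k(1+k)}\Big),\label{FABC}\\
F_C&=\int_0^1\!dk\int_0^\infty\!d\eta\,
\frac{\eta^2}{[bk^2+\eta][b(1-k)^2+\zeta+\eta]}\;
h\Big(\frac{k\zeta+\eta}{k(1-k)}\Big).\nonumber
\end{align}
All three integrals converge. They are analytic for ${\rm Re}\,\zeta>0$, since
every denominator and every argument of $h$ then has a positive real part. The
retarded response follows by putting $\zeta=-iw+0$, with $w=2m\omega/q^2$. We
write its dissipative part as
\begin{equation}
{\rm Re}\,\frac{\sigma_0}{\sigma_{xx}}=1+\frac{{\cal G}(\lambda,w)}{N},
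\qquad {\cal G}=-\frac{2}{\pi w}\,{\rm Im}\,F(-iw+0).
\label{calG}
\end{equation}

For a SAW, $w=2mv_s/q$, so the long-wavelength limit is $|\zeta|\to\infty$. The
substitutions $\eta=k(1+k)x$ and $k=\zeta/y$ give exactly
\begin{equation}
\frac{F_A}{\zeta}=\int_0^\infty\!dx\int_0^\infty\!dy\,
\frac{h(x+y)}{[b+x+by/\zeta]\,[b+x+y(x+y)/\zeta]} .
\label{FA}
\end{equation}
For ${\rm Re}\,\zeta\ge0$ each bracket has real part at least $b+x$. We may
therefore take the limit under the integral, at real frequency as well. For
$\zeta>0$, the bound $h(t)\le\min(t^{-1},t^{-3})$ gives
\[
F_B\le\frac{\zeta^3}{b}\int_0^\infty
\frac{h\big(\zeta/(1+k)\big)\,dk}{(1+k)^2(bk^2+\zeta)}=O(\ln\zeta),
\]
and clearly $F_C\le F_C(0)$. These orders of magnitude persist for large complex
$\zeta$ once the $k$ contour in $F_B$ is rotated by $\frac12\arg\zeta$. With
$t=x+y$ we obtain
\begin{equation}
\lim_{|\zeta|\to\infty}\frac F\zeta
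=\frac12\int_0^\infty\frac{\ln(1+x^{-2})}{(b+x)^2}\,dx
=\frac1b\int_0^\infty\frac{dt}{(1+t^2)(b+t)}
=\frac{\frac\pi2b-\ln b}{b(1+b^2)} .
\label{I}
\end{equation}
Thus, for $q\ll mv_s\ll k_F$,
\begin{equation}
\sigma_{xx}=\sigma_0\Big[1-\frac{\Phi(\lambda)}{N}+O(N^{-2})\Big],\qquad
\Phi(\lambda)=\frac{\lambda^2}{1+\lambda^2}
\Big(1+\frac2\pi\lambda\ln\lambda\Big).
\label{saw}
\end{equation}
The correction is real, and it is independent of $q$ and $v_s$. It is a true
change in the slope of the linear law. The first integral in Eq.~(\ref{I}) shows
that $\Phi$ increases with $\lambda$ and that $0<\Phi<\lambda^2$.

In the opposite limit $\zeta\to0$, the bound $h(t)\le1/t$ shows that $F_A$ and
$F_B$ are $O(\zeta^2\ln^2\zeta)$. The constant $F_C(0)>0$ is the static stiffness
correction, with the sign found in Refs.~\cite{MS,Mross}. It does not contribute
to ${\cal G}$. To find the linear term, symmetrize the integrand of $F_C$ under
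$k\to1-k$. At $\zeta=0$, $\partial_\zeta$ then acts as $\frac12\partial_\eta$ on
everything except the factor $\eta^2$. Integrating by parts and setting
$\eta=k(1-k)x$ gives
\[
F_C'(0)=-\int_0^\infty\frac{dx}{1+x^2}\int_0^1
\frac{k(1-k)\,dk}{[bk+(1-k)x][b(1-k)+kx]} .
\]
The $k$ integral is elementary, and
\begin{equation}
{\cal G}(\lambda,0)=-\frac{2\lambda^2}{\pi}\int_0^\infty
\frac{P(\lambda x)}{1+x^2}\,dx,\qquad
P(\rho)=\frac{1}{(1-\rho)^2}\Big[1-\frac{2\rho\ln\rho}{\rho^2-1}\Big].
\label{static}
\end{equation}
The $k$ integral also shows that $0<P<1$, so $-\lambda^2<{\cal G}(\lambda,0)<0$.
The correction therefore changes sign as a function of frequency at every
coupling. Unlike the term $C$ of Ref.~\cite{Yu}, it stays finite as
$\omega\to0$.

At weak coupling the whole crossover can be found, and large $N$ is not needed.
Each bare boson line carries one power of $\lambda$. Apart from tadpoles, which
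vanish, the irreducible diagrams with at most two such lines are of three kinds:
\begin{itemize}
\item[(i)] diagrams with a single fermion loop;
\item[(ii)] diagrams with a bubble inserted in an internal boson line;
\item[(iii)] the AL diagrams.
\end{itemize}
The bubble does not depend on $k_x$, so (i) and (ii) vanish by the statement
proved above. There is thus no correction of order $\lambda$. For any $N$, the
correction of order $\lambda^2$ is Eq.~(\ref{main}) with the two brackets in
each denominator of Eq.~(\ref{FABC}) replaced by $b^2Y^2$.

The imaginary parts at $\zeta=-iw+0$ are now elementary. In region A,
Eq.~(\ref{FA}) gives
\begin{equation}
b^2F_A=\frac{\zeta^2}{2}\int_0^\infty\frac{\ln(1+y^{-2})}{\zeta+y}\,dy,
\qquad
b^2\,{\rm Im}F_A=-\frac\pi2w^2\ln\Big(1+\frac1w\Big).
\end{equation}
In region B, put $\eta=\zeta t$ and $Y=k(1+k)$. Then
\[
b^2F_B=\zeta^2\int_0^1dt\int_0^\infty dk\,
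\frac{t^2\,Y}{(t+k)[\zeta^2(t+k)^2+Y^2]} .
\]
The imaginary part comes from the pole at $t=k(1+k-w)/w$, which lies in $(0,1)$
when $w-1<k<w$. With $z=1+k$,
\begin{equation}
b^2\,{\rm Im}F_B=-\frac\pi2\int_{\max(1,w)}^{w+1}
\frac{(z-1)(z-w)^2}{z}\,dz .
\end{equation}
In region C, with $Y=k(1-k)$ and $W=k\zeta+\eta$, we use
\[
\frac{Y}{W(W^2+Y^2)}
=\frac1Y\Big[\frac1W-\frac{1/2}{W-iY}-\frac{1/2}{W+iY}\Big],
\qquad
\int_0^\Lambda\frac{\eta^2d\eta}{\eta+c}
\simeq\frac{\Lambda^2}2-c\Lambda+c^2\ln\frac\Lambda c .
\]
The powers of $\Lambda$ cancel among the three terms. The remaining $\ln\Lambda$
is real and independent of $\zeta$, and Landau damping cuts it off at
$\Lambda\sim b$. For $c=-i\alpha+0$, the term $-c^2\ln c$ has imaginary part
$-\frac\pi2\alpha|\alpha|$. Taking $\alpha=kw$ and $\alpha=kw\pm Y$, and then
$z=1-k$,
\begin{equation}
b^2\,{\rm Im}F_C
=\frac\pi2\int_0^1dk\Big[Y-\theta(Y-kw)\frac{(Y-kw)^2}{Y}\Big]
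=\frac\pi2\Big[\frac16-\theta(1-w)\int_w^1\frac{(1-z)(z-w)^2}{z}\,dz\Big].
\end{equation}
The sum is ${\cal G}=\lambda^2g(w)$, with
\[
g(w)=w\ln\Big(1+\frac1w\Big)-\frac1{6w}
+\frac1w\int_w^{w+1}\frac{|z-1|(z-w)^2}{z}\,dz .
\]
Doing the last integral and setting $N=1$, we have through second order in
$\lambda$
\begin{equation}
{\rm Re}\,\frac{\sigma_0}{\sigma_{xx}}=1+\lambda^2g(w),\qquad
g(w)=\begin{cases}
-1+w+\frac23w^2-2w\ln w,& w\le1,\\[4pt]
1-\dfrac1{3w},& w\ge1 .
\end{cases}
\label{weak}
\end{equation}
The function $g$ rises monotonically from $-1$ to $1$ and vanishes at
$w\approx0.26$. Its two limits agree with Eqs.~(\ref{static}) and (\ref{saw}).

Equation (\ref{saw}) may seem to contradict Fermi-liquid theory. We now derive
it again within that theory, on the full Fermi circle and without using
Eq.~(\ref{G3}). Let $F_l$ be the Landau parameters, and let $n_l$ be $1+F_l$
times the $\sin l\theta$ harmonic of the Fermi-surface displacement. The
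collisionless kinetic equation in a transverse field is
\[
\frac{\Omega}{1+F_l}\,n_l+\frac{ivq}{2}(n_{l-1}+n_{l+1})\propto\delta_{l1},
\qquad n_0=0,
\]
and the current is proportional to $n_1$. With $\beta=\Omega/vq$, its solution
is
\begin{equation}
\Pi=\frac{N\gamma\Omega}{q\,x_1},\qquad
x_l=\frac{2\beta}{1+F_l}+\frac1{x_{l+1}} .
\label{cf}
\end{equation}
For $F_l=0$ one has $x_l=x\equiv\beta+\sqrt{1+\beta^2}$. Put $r=x^{-2}$, so that
$2\beta/x=1-r$. To first order in $F_l$,
\begin{equation}
\frac{\delta\Pi}{\Pi}=(1-r)\sum_{l\ge1}(-r)^{l-1}F_l .
\label{abel}
\end{equation}
As $\beta\to0$ we have $r\to1$, and this tends to the Abel mean of
$(-1)^{l-1}F_l$. The mean is zero if $F_l\to0$, which is the familiar absence
of renormalization. It is also zero for the one-boson exchange term, whose
forward singularity gives a constant and a non-alternating $\ln l$
\cite{KLW,StH}. Only a part of $F_l$ that keeps alternating as $l\to\infty$
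survives.

At order $1/N$ the Landau function has one more term, the two-boson term of the
ring energy \cite{Rice},
\[
E_2=-\frac14\int_KD(K)^2\,[\delta\Pi_n(K)]^2 .
\]
Here $\delta\Pi_n$ is the change of the one-loop polarization when the Fermi
wavevector is displaced by $\sum_lc_le^{il\theta}$. In this paragraph $k$ and
$\theta_k$ are the length and direction of $\vec k$, and
$\theta'=\theta-\theta_k$. For $\eta>0$,
\begin{equation}
\delta\Pi_n=\frac{Nk_Fv}{4\pi^2k}\sum_lc_l\int_0^{2\pi}d\theta\,
e^{il\theta}\sin^2\theta'
\Big[\frac1{z_--\cos\theta'}-\frac1{z_+-\cos\theta'}\Big],
\qquad z_\pm=\frac{i\eta}{vk}\pm\frac{k}{2k_F}.
\end{equation}
For $|l|\ge2$,
\[
\int_0^{2\pi}\frac{e^{il\theta'}\sin^2\theta'}{z-\cos\theta'}\,d\theta'
=-2\pi\sqrt{z^2-1}\,\big(z-\sqrt{z^2-1}\big)^{|l|}.
\]
At large $l$ the relevant values are $z_\pm=O(1/l)$, where this becomes
$-2\pi i(-i)^{|l|}e^{i|l|z}$. Hence
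\begin{equation}
\delta\Pi_n\simeq-\frac{Nk_Fv}{\pi k}\sum_lc_l\,e^{il\theta_k}\,(-i)^{|l|}\,
e^{-|l|\eta/vk}\,\sin\frac{|l|k}{2k_F}.
\end{equation}
The average over $\theta_k$ pairs $l$ with $-l$ and produces the factor
$(-1)^l$. We compare $E_2$ with the Landau energy
$(Nk_Fv/4\pi)\sum_l(1+F_l)|c_l|^2$, and substitute $\eta=xk^2/2m$ and
$t=lk/2k_F$. The two-boson part of $F_l$ at large $l$ is
\begin{align}
F_l^{(2)}&\simeq-(-1)^l\frac{k_Fv}{2\pi^3N}
\int_0^\infty\!dk\int_0^\infty\!d\eta\,
\frac{e^{-2l\eta/vk}\sin^2(lk/2k_F)}{k\,d(K)^2}\nonumber\\
&=-(-1)^l\frac{4}{\pi N}\int_0^\infty\frac{dx}{(b+x)^2}
\int_0^\infty\frac{dt}{t}\,e^{-2xt}\sin^2t
=-(-1)^l\,\frac{\Phi(\lambda)}{N}.
\label{Fl}
\end{align}
In the last step, the $t$ integral equals $\frac14\ln(1+x^{-2})$ and we used
Eq.~(\ref{I}). Inserting Eq.~(\ref{Fl}) in Eq.~(\ref{abel}) gives
$\delta\Pi/\Pi=\Phi/N$, which reproduces Eq.~(\ref{saw}).

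The Landau function $\sum_lF_le^{il\theta}$ thus contains the term
$-(2\pi\Phi/N)\,\delta(\theta-\pi)$, and this is why the usual argument fails.
If $F_l$ tends to $F_e$ for even $l$ and to $F_o$ for odd $l$, then
Eq.~(\ref{cf}) at $\beta\to0$ gives
$\sigma_{xx}/\sigma_0=[(1+F_e)/(1+F_o)]^{1/2}$. This is the inverse Luttinger
parameter of the two opposite Fermi points. Backscattering is known to control
nonanalytic corrections in Fermi liquids \cite{CM}, and an antipodal kernel also
appears in a recent study of the three-dimensional electron gas \cite{MPP}.
Even and odd harmonics are also known to relax at different rates
\cite{LGL,Guo}. The splitting in Eq.~(\ref{Fl}) is one of energy, and it
requires no collisions.

We compare with experiment in two ways. At $\nu=\frac12$ write
$1/m=Ae^2/\varepsilon k_F$, so that $\lambda=2A$. Doubling the conductivity
would require ${\cal G}\approx-\frac12$ at $N=1$.

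First, we extrapolate Eq.~(\ref{saw}) to $N=1$. The value $A=\frac16$ used in
Ref.~\cite{Yu} gives $\Phi=0.077$, and the HLR estimate $A\approx0.3$ gives
$\Phi=0.21$. The conductivity is then lowered by roughly $8\%$ and $20\%$. These
numbers are estimates, since higher orders in $1/N$ are not included.

Second, we use Eq.~(\ref{weak}), which holds at $N=1$ and at finite
$w=2v_sk_F/vq$. We take $A=\frac16$ and $\varepsilon=12.6$, so that
$v=2.9\times10^4$~m/s. The data sets collected in Ref.~\cite{Yu} give
\begin{center}
\begin{tabular}{c|ccc|cc}
set & $n_e$ ($10^{10}$ cm$^{-2}$) & $f$ (GHz) & wavelength ($\mu$m)
& $w$ & $g(w)$\\ \hline
(A) & 6.6 & 2.4 & 1.2 & 3.5 & 0.90\\
(B) & 6 & 1.5 & 2.0 & 5.7 & 0.94\\
(C) & 7 & 0.36 & 7.8 & 23 & 0.99\\
(E) & 16 & 10.7 & 0.27 & 1.2 & 0.73
\end{tabular}
\end{center}
We omit set (D), whose quoted frequency and wavelength imply a sound velocity
three times that of the others. All four sets lie well above the zero of $g$,
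and they remain above it for $A=0.3$. The correction again has the sign that
lowers the conductivity.

Our results are coefficients in perturbation theory. Higher orders contain
logarithms, and strict control requires $(\lambda/N)\ln(k_F/k)\ll1$. The known
mass divergence \cite{HLR,StH,NW} makes the coupling run as
$1/\lambda(k)=1/\lambda+(2/\pi N)\ln(k_F/k)$. Inserting this in
Eq.~(\ref{weak}) suggests that
${\rm Re}(\sigma_0/\sigma_{xx})-1\simeq\pi^2g(w)/[4\ln^2(k_F/q)]$ as $q\to0$ at
fixed $w$. We have not derived this resummation. It assumes that the
weak-coupling flow persists, which has been questioned \cite{YLZ}.
Equations (\ref{main})--(\ref{Fl}) do not rely on it.

In conclusion, gauge fluctuations change the coefficient of the linear-in-$q$
conductivity of the half-filled Landau level. We have obtained the complete
leading correction as a function of frequency and coupling, and have traced its
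acoustic limit to a delta-function interaction between opposite Fermi points.
The correction is finite and fixed by the CF mass. In the acoustic limit at
order $1/N$, and at the experimental frequencies at order $\lambda^2$, it lowers
the conductivity. It therefore does not explain the factor of two, and to these
orders it excludes the gauge self-interaction as the explanation. Disorder and
finite temperature, which we have left out, remain possible causes.

\end{document}
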